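\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\zd}{\mathbb{Z}^{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rT}{\widetilde{\mathrm{D}}}
\newcommand{\e}{\mathrm{e}}

\title{Lifshits tails on bond-percolation graphs from first principles}
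\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the non-percolating phase of bond percolation on $\zd$, the integrated
densities of states of the Neumann, Pseudo-Dirichlet and Dirichlet Laplacians
have Lifshits tails at both spectral edges. The exponent is $1/2$ or $d/2$,
depending on the edge and on the boundary condition. We give a short proof of
this theorem of Kirsch and M\"uller, valid in every dimension and up to the
critical probability. It quotes no result from spectral geometry, ergodic
theory or percolation theory. The eigenvalue estimates come from the
Cauchy--Schwarz inequality, and the exponential decay of the cluster-size
distribution comes from an induction on the number of edges.
\end{abstract}

\section*{Introduction}

A subcritical bond-percolation graph falls apart into finite clusters, so that
its Laplacian is a direct sum of finite matrices. Only large clusters have
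small non-zero eigenvalues, and large clusters are rare. The resulting
thinness of the spectrum near its edges is known as a Lifshits tail. Kirsch and
M\"uller \cite{KiMu06} determined the exponents of these tails for three
boundary conditions. Their upper bounds use Cheeger's inequality, a
Faber--Krahn inequality from \cite{ChGr00} and the exponential decay of the
cluster-size distribution. Their lower bounds use the macroscopic limit of
eigenvalue counting functions and the Akcoglu--Krengel ergodic theorem.

Antunovi\'c and Veseli\'c \cite{AnVe09} carried this strategy over to Cayley
graphs. They observed that one can work with the spectral measure at a single
vertex and dispense with the macroscopic limit, and we follow them in this.
The tails with exponent $d/2$ are also accessible by methods for random
Schr\"odinger operators, which cover all bond probabilities
\cite{KlNa03,MuSt07,SaSt14}. For the tails with exponent $1/2$, the proofs
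known to us all import the decay of the cluster-size distribution. A survey is
given in \cite{MuSt11}.

That decay is the deepest ingredient, since it contains the sharpness of the
percolation transition. It was first obtained by combining \cite{Men86} or
\cite{AiBa87} with \cite{Kes81} or \cite{AiNe84}, see Thm.~6.75 in
\cite{Gri99}. Short proofs of sharpness are due to Duminil-Copin and Tassion
\cite{DuTa16} and to Vanneuville \cite{Van25}. The latter treats the cluster
size directly, by means of a ghost field, an exploration process and a
stochastic domination.

Here we prove the theorem of \cite{KiMu06} starting from the definition of the
critical probability. The percolation theory is replaced by one inequality
between two generating functions, Eq.~\eqref{product} below. It is modelled on
\cite{Van25}, but it can be checked one edge at a time, with none of the three
devices just named. The isoperimetric theory is replaced by two classical
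applications of the Cauchy--Schwarz inequality, one along a path, as in
\cite{DiSt91}, and one to an average over translations, as in \cite{CoSa93}.
The lower bound needs a single cluster with an explicit eigenvector.

Section~\ref{defres} fixes the notation and states the result,
Theorem~\ref{main}. Section~\ref{proofs} contains the complete proof. All
references serve only to give credit.

\section{Definitions and Results}\label{defres}

\subsection{Bond-percolation graphs}

Let $d\in\mathbb{N}$. The lattice $\mathbb{L}^{d}$ has the vertex set $\zd$,
and its edges are the unordered pairs $[x,y]$ of nearest neighbours. Under the
probability measure $\PP_{p}$, with expectation $\EE_{p}$, the edges are
independently \emph{open} with probability $p$ and \emph{closed} otherwise.
The \emph{bond-percolation graph} $\cG^{(\omega)}$ consists of all vertices
and of the edges which are open in the configuration $\omega$. Its connected
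components are called \emph{clusters}. We write $\cC_{0}$ for the cluster of
the origin and $\cV_{0}$ for its vertex set. The \emph{critical probability} is
\begin{equation}\label{pc}
  p_{c}:=\sup\bigl\{q\in[0,1]:\PP_{q}(|\cV_{0}|<\infty)=1\bigr\}.
\end{equation}
In particular, $p_{c}=1$ if $d=1$.

\subsection{Graph Laplacians}

\begin{definition}
Let $\cG=(\cV,\cE)$ be a subgraph of $\mathbb{L}^{d}$ with vertex degrees
$d_{\cG}(x)$. For $\rX\in\{\rN,\rT,\rD\}$, the \emph{Neumann},
\emph{Pseudo-Dirichlet} and \emph{Dirichlet Laplacians} act on
$\ell^{2}(\cV)$ by
\begin{equation}\label{lap}
  [\Delta_{\rX}(\cG)\varphi](x):=\sum_{y:\,[x,y]\in\cE}
  \bigl(\varphi(x)-\varphi(y)\bigr)
  +b_{\rX}\bigl(2d-d_{\cG}(x)\bigr)\varphi(x),
\end{equation}
where $b_{\rN}:=0$, $b_{\rT}:=1$ and $b_{\rD}:=2$.
\end{definition}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item These are the operators of \cite{KiMu06}. They are bounded,
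self-adjoint and block-diagonal with respect to the connected components of
$\cG$. Their quadratic forms are
\begin{equation}\label{form}
  \langle\varphi,\Delta_{\rX}(\cG)\varphi\rangle
  =\sum_{[x,y]\in\cE}|\varphi(x)-\varphi(y)|^{2}
  +b_{\rX}\sum_{x\in\cV}\bigl(2d-d_{\cG}(x)\bigr)|\varphi(x)|^{2}.
\end{equation}
\item Put $\rN^{*}:=\rD$, $\rT^{*}:=\rT$ and $\rD^{*}:=\rN$. The unitary
multiplication $U$ by $(-1)^{x_{1}+\dots+x_{d}}$ flips the sign of the
off-diagonal entries in \eqref{lap}. As $b_{\rX}+b_{\rX^{*}}=2$, the diagonal
entries of $\Delta_{\rX}(\cG)$ and $\Delta_{\rX^{*}}(\cG)$ add up to $4d$.
Hence, as in \cite{KiMu06},
\begin{equation}\label{flip}
  U\Delta_{\rX}(\cG)U=4d-\Delta_{\rX^{*}}(\cG).
\end{equation}
\end{enumerate}
\end{remarks}

\subsection{Results}

\begin{definition}
Let $\delta_{0}\in\ell^{2}(\zd)$ be the unit vector at the origin. For Borel
sets $I\subseteq\mathbb{R}$ put
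\begin{equation}\label{dos}
  \mu_{\rX}(I):=\EE_{p}\bigl\langle\delta_{0},
  1_{I}\bigl(\Delta_{\rX}(\cG^{(\omega)})\bigr)\delta_{0}\bigr\rangle
  =\EE_{p}\bigl\langle\delta_{0},
  1_{I}\bigl(\Delta_{\rX}(\cC_{0})\bigr)\delta_{0}\bigr\rangle .
\end{equation}
The \emph{integrated density of states} is
$N_{\rX}(E):=\mu_{\rX}(\,]{-\infty},E]\,)$, and we set
$N_{\rX}^{-}(4d):=\lim_{E\uparrow4d}N_{\rX}(E)$.
\end{definition}

The second equality in \eqref{dos} is the block-diagonal structure. We shall
prove the following result, which is Thm.~1.14 in \cite{KiMu06}.

\begin{theorem}\label{main}
Let $d\in\mathbb{N}$, $p\in\,]0,p_{c}[$ and $\rX\in\{\rN,\rT,\rD\}$. Put
$m_{\rN}:=1$ and $m_{\rT}:=m_{\rD}:=d$. Then
\begin{align}
  \lim_{E\downarrow0}\;
  \frac{\ln\bigl|\ln[N_{\rX}(E)-N_{\rX}(0)]\bigr|}{\ln E}
  &=-\frac{m_{\rX}}{2}\,,\label{lower}\\
  \lim_{E\uparrow4d}\;
  \frac{\ln\bigl|\ln[N_{\rX}^{-}(4d)-N_{\rX}(E)]\bigr|}{\ln(4d-E)}
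  &=-\frac{m_{\rX^{*}}}{2}\,.\label{upper}
\end{align}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item Thus the exponent is $1/2$ for $\rN$ at the lower edge and for $\rD$ at
the upper edge. It is $d/2$ in the four other cases.
\item As in \cite{KiMu06}, the proof gives more: it determines the inner
logarithms up to constant factors, see Lemma~\ref{bounds}.
\end{enumerate}
\end{remarks}

\section{Proofs}\label{proofs}

We fix $\rX$ and abbreviate $m:=m_{\rX}$ and $b:=b_{\rX}$. The first two lemmas
are deterministic. Together they say that the smallest cluster with an
eigenvalue in $]0,E]$ has of the order of $E^{-m/2}$ vertices.

\begin{lemma}[Small eigenvalues need many vertices]\label{size}
Let $\cG=(\cV,\cE)$ be a connected subgraph of $\mathbb{L}^{d}$ with
$n<\infty$ vertices. If $\Delta_{\rX}(\cG)$ has an eigenvalue in $]0,E]$, then
$n\ge\frac12(mE)^{-m/2}$.
\end{lemma}

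\begin{proof}
Let $\varphi$ be a real normalised eigenvector for this eigenvalue.

\emph{Neumann case.} Choose $x$ with $\varphi(x)^{2}\ge1/n$. Since $\varphi$
is orthogonal to the constants, it has the opposite sign at some vertex $y$.
Join $x$ to $y$ by a self-avoiding path in $\cG$, which has fewer than $n$
edges. The Cauchy--Schwarz inequality along this path and \eqref{form} give
$1/n\le(\varphi(x)-\varphi(y))^{2}\le nE$, that is, $n\ge E^{-1/2}$.

\emph{(Pseudo-) Dirichlet case.} Extend $f:=|\varphi|$ by zero to $\zd$ and
write $f_{z}:=f(\,\cdot+z)$, so that
$\|f-f_{z}\|^{2}=2-2\langle f,f_{z}\rangle$. Let $e_{1},\dots,e_{d}$ be the unit
vectors of $\zd$. Since $b\ge1$, Eq.~\eqref{form} gives
\[
  E\ge2d-2\sum_{[x,y]\in\cE}\varphi(x)\varphi(y)
  \ge2d-2\sum_{\nu=1}^{d}\langle f,f_{e_{\nu}}\rangle
  =\sum_{\nu=1}^{d}\|f-f_{e_{\nu}}\|^{2}.
\]
The triangle and Cauchy--Schwarz inequalities now yield
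$\|f-f_{z}\|\le\sum_{\nu}|z_{\nu}|\,\|f-f_{e_{\nu}}\|\le|z|E^{1/2}$, with $|z|$
the Euclidean norm. Hence $\langle f,f_{z}\rangle\ge1/2$ whenever
$0\le z_{\nu}\le(dE)^{-1/2}$ for all $\nu$. There are at least $(dE)^{-d/2}$
such $z\in\zd$, and so
\[
  \tfrac12(dE)^{-d/2}\le\sum_{z\in\zd}\langle f,f_{z}\rangle
  =\Bigl(\sum_{x\in\cV}f(x)\Bigr)^{2}\le n. \qedhere
\]
\end{proof}

\begin{lemma}[Boxes]\label{box}
For an integer $l\ge2$ let $\cB$ be the graph with vertex set
$\{1,\dots,l\}^{m}\times\{0\}^{d-m}$ and all lattice edges between these
vertices. Then $\Delta_{\rX}(\cB)$ has an eigenvalue in $]0,m\pi^{2}/l^{2}]$.
\end{lemma}

\begin{proof}
Define $\varphi(x):=u(x_{1})\cdots u(x_{m})$ on $\zd$, where
\[
  u(j):=\begin{cases}
    \cos k(j-\frac12),\quad k:=\pi/l, & \text{if }\rX=\rN,\\
    \sin kj,\quad k:=\pi/(l+1), & \text{if }\rX=\rT,\\
    \sin k(j-\frac12),\quad k:=\pi/l, & \text{if }\rX=\rD.
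  \end{cases}
\]
Then $\sum_{y:|y-x|=1}(\varphi(x)-\varphi(y))=\lambda\varphi(x)$ with
$\lambda:=4m\sin^{2}(k/2)\in\,]0,m\pi^{2}/l^{2}]$. Moreover,
$u(0)=(1-b)u(1)$ and $u(l+1)=(1-b)u(l)$. Therefore
$\varphi(x)-\varphi(y)=b\varphi(x)$ for every lattice edge from a vertex $x$ in
$\cB$ to a vertex $y$ outside. This includes the directions $\nu>m$, which
occur only if $b=0$. By \eqref{lap}, the restriction of $\varphi$ to $\cB$,
which is non-zero, is an eigenvector with eigenvalue $\lambda$.
\end{proof}

The next lemma is the only place where $p<p_{c}$ is used.

\begin{lemma}[Large clusters are rare]\label{decay}
For every $p\in\,]0,p_{c}[$ there is $h>0$ such that
$\EE_{p}\,\e^{h|\cV_{0}|}\le1/p$.
\end{lemma}

\begin{proof}
By \eqref{pc} there is $q>p$ such that $\cV_{0}$ is $\PP_{q}$-almost surely
finite. By dominated convergence we can fix $h>0$ with
\begin{equation}\label{choice}
  \EE_{q}\,\e^{-h|\cV_{0}|}\ge p/q.
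\end{equation}
For a finite set $S$ of vertices and a finite set $F$ of edges, let
$K=K(S,F)$ consist of $S$ and of all vertices joined to $S$ by a path of open
edges from $F$. We claim that
\begin{equation}\label{product}
  \EE_{p}\,\e^{h|K|}\;\cdot\;\EE_{q}\,\e^{-h|K|}\le1.
\end{equation}
For $S=\{0\}$ we have $K\subseteq\cV_{0}$, so \eqref{choice} and
\eqref{product} give $\EE_{p}\,\e^{h|K|}\le q/p\le1/p$. The lemma follows by
monotone convergence as $F$ exhausts the edges of $\mathbb{L}^{d}$.

We prove \eqref{product} for all $S$ by induction on $|F|$. If no edge of $F$
has exactly one endpoint in $S$, for example if $F=\varnothing$, then $K=S$ and
equality holds. Otherwise pick $[x,y]\in F$ with $x\in S$ and $y\notin S$,
remove it from $F$ to get $F'$, and put
\[
  K_{0}:=K(S,F'),\qquad K_{1}:=K(S\cup\{y\},F'),\qquad
  Z_{i}:=\EE_{q}\,\e^{-h|K_{i}|}.
\]
Neither set depends on the state of $[x,y]$. We have $K=K_{1}$ if this edge is
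open and $K=K_{0}$ if it is closed.

The ratio $r:=Z_{1}/Z_{0}$ obeys
\begin{equation}\label{ratio}
  p/q\le r\le1.
\end{equation}
The right inequality holds because $K_{0}\subseteq K_{1}$. For the left one,
condition on $K_{0}=W$. This event depends only on edges with an endpoint in
$W$, and on it no open edge of $F'$ leaves $W$. Hence
$K_{1}\subseteq W\cup K(\{y\},F_{W})$, where $F_{W}$ is the set of edges in $F'$
with no endpoint in $W$. The set $K(\{y\},F_{W})$ is independent of the event
$K_{0}=W$ and lies in the cluster of $y$. So \eqref{choice} and translation
invariance give
$\EE_{q}[\e^{-h|K_{1}|}\mid K_{0}=W]\ge(p/q)\,\e^{-h|W|}$. Averaging over $W$
yields \eqref{ratio}.

By the induction hypothesis, $\EE_{p}\,\e^{h|K_{i}|}\le1/Z_{i}$. The left-hand
side of \eqref{product} is therefore at most
\begin{align*}
  \Bigl(\frac{p}{Z_{1}}+\frac{1-p}{Z_{0}}\Bigr)\bigl(qZ_{1}+(1-q)Z_{0}\bigr)
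  &=\Bigl(1+\frac pr\,(1-r)\Bigr)\bigl(1-q(1-r)\bigr)\\
  &\le\bigl(1+q(1-r)\bigr)\bigl(1-q(1-r)\bigr)\le1,
\end{align*}
where we used \eqref{ratio}.
\end{proof}

\begin{remark}
The relation \eqref{choice} between $p$, $q$ and $h$ is Vanneuville's
\cite{Van25}, and \eqref{ratio} corresponds to his bound on the probability
that an edge is pivotal. The lemma itself also follows from his stochastic
domination. The simplification here consists in running an induction directly
on the product \eqref{product}.
\end{remark}

The three lemmas combine into the following two-sided estimate.

\begin{lemma}[Upper and lower bounds]\label{bounds}
Let $p\in\,]0,p_{c}[$. There are constants $\alpha^{\pm}\in\,]0,\infty[$ such
that for all $E\in\,]0,1]$
\begin{equation}\label{twosided}
  \exp\{-\alpha^{-}E^{-m/2}\}\le\mu_{\rX}(\,]0,E]\,)
  \le p^{-1}\exp\{-\alpha^{+}E^{-m/2}\}.
\end{equation}
\end{lemma}

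\begin{proof}[Proof of Theorem~\ref{main}]
We have $N_{\rX}(E)-N_{\rX}(0)=\mu_{\rX}(\,]0,E]\,)$, and \eqref{twosided} gives
\[
  \ln\bigl|\ln\mu_{\rX}(\,]0,E]\,)\bigr|=-\frac{m_{\rX}}{2}\ln E+O(1)
  \qquad\text{as }E\downarrow0.
\]
This proves \eqref{lower}. Next, \eqref{flip} and $U\delta_{0}=\delta_{0}$
imply for $\varepsilon>0$
\[
  N_{\rX}^{-}(4d)-N_{\rX}(4d-\varepsilon)
  =\mu_{\rX}(\,]4d-\varepsilon,4d[\,)=\mu_{\rX^{*}}(\,]0,\varepsilon[\,).
\]
The last quantity lies between $\mu_{\rX^{*}}(\,]0,\varepsilon/2]\,)$ and
$\mu_{\rX^{*}}(\,]0,\varepsilon]\,)$. So \eqref{upper} follows from
\eqref{lower} for $\rX^{*}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bounds}]
\emph{Upper bound.} For $I=\,]0,E]$, the last scalar product in \eqref{dos} is
at most one. By Lemma~\ref{size} it vanishes if
$|\cV_{0}|<\frac12(mE)^{-m/2}$. Markov's inequality and Lemma~\ref{decay} give
\[
  \mu_{\rX}(\,]0,E]\,)\le\PP_{p}\bigl(|\cV_{0}|\ge\tfrac12(mE)^{-m/2}\bigr)
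  \le p^{-1}\exp\bigl\{-\tfrac h2(mE)^{-m/2}\bigr\}.
\]

\emph{Lower bound.} Apply Lemma~\ref{box} with
$l:=\lceil\pi(m/E)^{1/2}\rceil\le5(m/E)^{1/2}$. The box $\cB$ has $n=l^{m}$
vertices and a normalised eigenvector $\varphi$ with eigenvalue in $]0,E]$.
Translate $\cB$ and $\varphi$ so that $|\varphi|$ is largest at the origin. Then
$|\varphi(0)|^{2}\ge1/n\ge\e^{-n}$. The event $\cC_{0}=\cB$ prescribes the states
of at most $2dn$ edges, namely those with an endpoint in $\cB$. Retaining only
this event in \eqref{dos}, we get
\[
  \mu_{\rX}(\,]0,E]\,)\ge|\varphi(0)|^{2}\;\PP_{p}(\cC_{0}=\cB)
  \ge\e^{-n}\,[p(1-p)]^{2dn}.
\]
Since $n\le(25m/E)^{m/2}$, this is the left inequality in \eqref{twosided}.
\end{proof}

\end{document}
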